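# A short proof of the mixture and separation theorems for log-concave measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boedihardjo and Xie gave conditions on two means and two covariance matrices under which a mixture can be log-concave, and under which two log-concave measures can be separated by a quadric. We give a short proof of both of their main theorems, in a dimension-free form. The difficulty lies in a variance bound for quadratic forms of log-concave vectors. We prove this bound directly, from Bochner's identity and a finite random walk. The proof uses no KLS or thin-shell estimate, no optimal transport or Monge–Ampère theory, and no stochastic calculus.

## 1. Introduction

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, $\preceq$ for the positive semidefinite order, and $\mu(f)=\int f\,d\mu$. The letters $c,C$ denote positive absolute constants. *Isotropic* means having mean $0$ and covariance $I$.

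Let $z_1,z_2\in\mathbb R^n$, let $\Sigma_1,\Sigma_2$ be positive semidefinite, and put $\Sigma=\Sigma_1+\Sigma_2$. If $z_1-z_2\in\operatorname{ran}\Sigma$, define
$$
D=\Sigma^{-1/2}(\Sigma_1-\Sigma_2)\Sigma^{-1/2},\qquad w=\Sigma^{-1/2}(z_1-z_2),\qquad \Delta=|D|+|w|^2,
$$
with inverses taken on $\operatorname{ran}\Sigma$. Otherwise put $\Delta=\infty$. Call a pair of probability measures $(\mu_1,\mu_2)$ *admissible* if $\mu_j$ has mean $z_j$ and covariance $\Sigma_j$.

**Theorem A.**

**(a)** *If $\Delta\le c$, there is an admissible pair such that $\alpha\mu_1+(1-\alpha)\mu_2$ is log-concave for every $\alpha\in[0,1]$.*

**(b)** *Let $0<\alpha<1$. If $\alpha\mu_1+(1-\alpha)\mu_2$ is log-concave for some admissible pair, whose members need not be log-concave, then*
$$\Delta\le C\ln^2\frac1{\alpha(1-\alpha)}.$$

**(c)** *Let $0<\delta<1/2$. If $\Delta\ge C\ln^2(1/\delta)$, there is a polynomial $F$ of degree at most two, depending only on $z_1,z_2,\Sigma_1,\Sigma_2$, such that every admissible pair of log-concave measures satisfies*
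$$\mu_1\{F>0\}\ge1-\delta,\qquad \mu_2\{F\le0\}\ge1-\delta .$$

Boedihardjo and Xie [BX, Theorems 1.1 and 1.2] proved this for $n\ge2$, with the bound $C\sqrt{\ln n}/(\alpha(1-\alpha))$ in (b) and the threshold $C\ln^2(1/\delta)\sqrt{\ln n}$ in (c). Since $\ln^2s\le s$ for $s\ge1$, Theorem A contains both of their theorems. Its main ingredient is the following inequality, which we also prove.

**Theorem B.** *If $X$ is an isotropic log-concave vector in $\mathbb R^n$ and $M$ is symmetric, then*
$$\operatorname{Var}\langle MX,X\rangle\le353\,|M|^2 .$$

### Previous results

In [BX], this inequality is obtained with $C\ln n$ in place of $353$ by quoting Klartag's bound on the KLS constant [K]. The case $M=I$ with an absolute constant is the thin-shell theorem of Klartag and Lehec [KL]. Chen and Klartag [CK] found the sharp constant $8$ for $M=I$, and Letwin [L] proved the inequality with constant $8$ for all $M$. Bizeul [B] showed that a modification of the Chen–Klartag argument also handles general $M$. The KLS conjecture has since been proved [BK, BKL, SZ], building on these estimates.

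The shortest previous route to the theorems of [BX] that I know is therefore to insert the result of [L] or [CK, B] into the arguments of [BX]. This already removes the factor $\sqrt{\ln n}$. It requires the existence theorem for moment maps, regularity and a Hessian bound for the associated Monge–Ampère equation, and integration of the twice-differentiated equation. The Brascamp–Lieb inequality and an $H^{-1}$ inequality then give the variance bound.

### What is new

The main contribution is the proof of Theorem B. The inequality itself is known, and our constant is not sharp.

We follow Klartag's scheme [K] of combining localization with his improved Lichnerowicz inequality to bound a constant in terms of its own square root. Our random walk is a discrete form of Eldan's covariance-normalized localization [E]. In [K], a logarithm is lost in controlling the operator norm of the evolving covariance. We instead apply the Lichnerowicz inequality in a random Euclidean metric built from the covariances along the walk. Only a trace then has to be controlled, and a second-order Taylor expansion does this.

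The rest of the proof is also shorter than in [BX]. Parts (b) and (c) follow from one estimate for one polynomial, which also improves the dependence on $\alpha$ to the optimal order. Part (a) uses explicit densities, so no nonlinear moment equations need to be solved.

### Classical tools

Besides the smoothness of weak solutions of linear elliptic equations with smooth coefficients, we use three standard facts.

* **(F1)** Affine images and convolutions of log-concave measures are log-concave. A probability measure is log-concave if and only if it has a log-concave density on the affine hull of its support (Prékopa, Borell; see [BGVV]).
* **(F2)** If $X$ is log-concave and $g$ is a polynomial of degree at most $d\in\{1,2\}$, then $\|g(X)\|_p\le Cp^d\|g(X)\|_2$ for all $p\ge1$ [CW, Theorem 7].
* **(F3)** A log-concave density on $\mathbb R$ with variance $s^2$ is bounded by $1/s$ [LV, Lemma 5.5].

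The reverse Hölder inequality (F2) is also used in [BX]. For Theorem B we need only a weak consequence of the case $d=1$: for isotropic log-concave $X$, the moment $\mathbb E|X|^7$ is bounded in terms of $n$.

## 2. Proof of Theorem B

Call a probability measure *smooth* if it equals $e^{-V}dx$ with $V\in C^\infty(\mathbb R^n)$ convex.

### 2.1 The improved Lichnerowicz inequality

The first lemma is [K, Theorem 1.3] after a linear change of variables. We include a proof. The density argument in it is standard; see [CFM].

**Lemma 1.** *Let $\mu=e^{-V}dx$ be smooth, $S$ positive definite and $t>0$. If $\operatorname{Cov}\mu\preceq S$ and $\nabla^2V\succeq tS^{-1}$, then every smooth $f\in L^2(\mu)$ satisfies*
$$\operatorname{Var}_\mu f\le t^{-1/2}\,\mu\big(\langle S\nabla f,\nabla f\rangle\big).$$

*Proof.* We may assume that $S=I$ and that $\mu$ has mean zero. Write $\|\cdot\|$ for the $L^2(\mu)$ norm, and let $P$ be the best constant in $\operatorname{Var}_\mu f\le P\|\nabla f\|^2$. Put $Lu=\operatorname{Tr}\nabla^2u-\langle\nabla V,\nabla u\rangle$. For $u\in C_c^\infty$, integration by parts gives $\mu(fLu)=-\mu(\langle\nabla f,\nabla u\rangle)$ and Bochner's identity
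$$
\|Lu\|^2=\|\nabla^2u\|^2+\mu\big(\langle\nabla^2V\,\nabla u,\nabla u\rangle\big)\ \ge\ \|\nabla^2u\|^2+t\|\nabla u\|^2. \tag{1}
$$

The functions $Lu$ are dense among the mean-zero functions in $L^2(\mu)$. Indeed, if $g\in L^2(\mu)$ is orthogonal to all of them, then $Lg=0$ weakly, so $g$ is smooth. For $\chi\in C_c^\infty$ we then have
$$\|\nabla(\chi g)\|^2=\|g\nabla\chi\|^2-\mu\big(gL(\chi^2g)\big)=\|g\nabla\chi\|^2 .$$
Taking $\chi=1$ on larger and larger balls, with $\sup|\nabla\chi|\to0$, shows that $g$ is constant. Since $|\mu(fLu)|\le\|\nabla f\|\,\|\nabla u\|$, this density gives
$$
\|\nabla u\|^2\le b\|Lu\|^2\ \text{ for all }u\in C_c^\infty\quad\Longrightarrow\quad P\le b. \tag{2}
$$
In particular $P\le1/t<\infty$, by (1).

The vector $\mu(\nabla u)=-\mu(xLu)$ has length at most $\|Lu\|$, because $\operatorname{Cov}\mu\preceq I$. Apply the definition of $P$ to each $\partial_iu$, and then use (1):
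$$
\|\nabla u\|^2\le|\mu(\nabla u)|^2+P\|\nabla^2u\|^2\le(1+P)\|Lu\|^2-tP\|\nabla u\|^2 .
$$
By (2), $P\le(1+P)/(1+tP)$. That is, $tP^2\le1$. ∎

### 2.2 One random step

Fix $n$, and let $K$ be the best constant in Theorem B in dimension $n$. It is finite, since $\operatorname{Var}\langle MX,X\rangle\le|M|^2\,\mathbb E|X|^4$. It suffices to test $K$ on smooth laws. To see this, replace $X$ by $(X+\varepsilon G)/\sqrt{1+\varepsilon^2}$, with $G$ an independent standard Gaussian vector, and let $\varepsilon\to0$.

For a symmetric matrix $M$ and a smooth measure $\mu$ with mean $m$ and covariance $A$, put
$$
a(\mu)=\operatorname{Tr}(MAMA),\qquad v(\mu)=\operatorname{Var}_\mu\langle M(x-m),x-m\rangle .
$$
Let $h>0$ and let $\xi$ be uniform on $\{-1,1\}^n$. Define a random probability measure $\mu^\xi$ by
$$
d\mu^\xi\ \propto\ \exp\Big(\sqrt h\,\langle\xi,y\rangle-\frac h2|y|^2\Big)\,d\mu,\qquad y=A^{-1/2}(x-m).
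$$
It is again smooth, and the Hessian of its potential exceeds that of $\mu$ by $hA^{-1}$. Below, $\mathbb E$ denotes the average over the random signs.

**Lemma 2.** *There is $h_0>0$, depending only on $n$, such that for $0<h\le h_0$, all smooth $\mu$ and all symmetric $M$,*
$$
\mathbb E\operatorname{Cov}\mu^\xi\preceq\operatorname{Cov}\mu,\qquad
\mathbb E\,a(\mu^\xi)\le(1+Kh)\,a(\mu),\qquad
\mathbb E\,v(\mu^\xi)\ge(1-5h)\,v(\mu).
$$

*Proof.* Passing to the variable $y$ replaces $M$ by $A^{1/2}MA^{1/2}$. So we may assume that $\mu$ is isotropic and, by homogeneity, that $a(\mu)=|M|^2=1$. In this proof, the constants in $O(\cdot)$ depend only on $n$.

The function $u\mapsto e^{\langle\xi,u\rangle-|u|^2/2}$ has bounded third derivatives. Hence the weight defining $\mu^\xi$ equals
$$
1+\sqrt h\,\langle\xi,x\rangle+\frac h2\big(\langle\xi,x\rangle^2-|x|^2\big)+O(h^{3/2}|x|^3).
$$
The two middle terms vanish when averaged over $\xi$. They also vanish when integrated against $\mu$, since $|\xi|^2=n$. Thus the normalizing constant is $1+O(h^{3/2})$.

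Put $\eta=\mu^\xi-\mu$. For polynomials $\varphi,\psi$ of degree at most four with coefficients $O(1)$, the expansion gives
$$
\begin{gathered}
\eta(\varphi)=\sqrt h\,\langle\xi,\mu(x\varphi)\rangle+O(h),\qquad \mathbb E\,\eta(\varphi)=O(h^{3/2}),\\
\mathbb E\,\eta(\varphi)\eta(\psi)=h\,\langle\mu(x\varphi),\mu(x\psi)\rangle+O(h^{3/2}).
\end{gathered}\tag{3}
$$

*First inequality.* The measure $\mu^\xi$ has mean $m'=\eta(x)=\sqrt h\,\xi+O(h)$ and covariance $A'=I+\eta(xx^T)-m'm'^T$. With $T_i=\mu(x_i\,xx^T)$, (3) yields
$$
A'=I+\sqrt h\sum_i\xi_iT_i+O(h),\qquad \mathbb EA'=(1-h)I+O(h^{3/2}). \tag{4}
$$
So $\mathbb EA'\preceq I$ for small $h$.

*Second inequality.* Expanding $\operatorname{Tr}(MA'MA')$ around $A'=I$ and using (4),
$$
\mathbb E\,a(\mu^\xi)=1-2h+h\sum_i\operatorname{Tr}(MT_iMT_i)+O(h^{3/2}).
$$
It suffices to show that the sum is at most $K$, since the term $-2h$ absorbs the error. For $\theta\in\mathbb R^n$ put $T_\theta=\sum_i\theta_iT_i$. By Cauchy–Schwarz and the definition of $K$,
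$$
|T_\theta|^2=\operatorname{Cov}_\mu\big(\langle\theta,x\rangle,\langle T_\theta x,x\rangle\big)\le|\theta|\sqrt K\,|T_\theta| .
$$
Third moments are symmetric in their indices, so $\sum_i|T_i\theta|^2=|T_\theta|^2\le K|\theta|^2$. Applying this to each column of $M$ gives
$$\sum_i\operatorname{Tr}(MT_iMT_i)\le\sum_i|T_iM|^2\le K .$$

*Third inequality.* Put $q=\langle Mx,x\rangle-\operatorname{Tr}M$, so that $\mu(q)=0$ and $\mu(q^2)=v(\mu)$. Up to an additive constant, $\langle M(x-m'),x-m'\rangle$ equals $q-2\langle m',Mx\rangle$. Therefore
$$
v(\mu^\xi)=\operatorname{Var}_{\mu^\xi}q-4\big\langle m',\operatorname{Cov}_{\mu^\xi}(q,Mx)\big\rangle+4\langle A'Mm',Mm'\rangle .
$$
Here $\operatorname{Var}_{\mu^\xi}q=v(\mu)+\eta(q^2)-\eta(q)^2$ and $\operatorname{Cov}_{\mu^\xi}(q,Mx)=\mu(qMx)+\eta(qMx)+O(h)$. By (3),
$$
\begin{aligned}
\mathbb E\operatorname{Var}_{\mu^\xi}q&=v(\mu)-h|\mu(xq)|^2+O(h^{3/2}),\\
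\mathbb E\big\langle m',\operatorname{Cov}_{\mu^\xi}(q,Mx)\big\rangle&=h\,\mu\big(q\langle Mx,x\rangle\big)+O(h^{3/2})=h\,v(\mu)+O(h^{3/2}),\\
\mathbb E\langle A'Mm',Mm'\rangle&=h+O(h^{3/2}).
\end{aligned}
$$
The coordinates are orthonormal in $L^2(\mu)$, so $|\mu(xq)|^2\le v(\mu)$ by Bessel's inequality. Hence
$$\mathbb E\,v(\mu^\xi)\ge(1-5h)v(\mu)+4h+O(h^{3/2}),$$
and the term $4h$ absorbs the error. ∎

### 2.3 Iteration

We may assume $K>5/2$. Put $t=1/(2K)$, and choose an integer $N$ so large that $h=t/N\le\min(h_0,1/5)$. The dimension affects the choice of $N$, but $N$ will not appear in the final bound.

Let $|M|=1$ and let $\nu_0$ be smooth and isotropic. Define $\nu_{k+1}=\nu_k^{\xi_{k+1}}$ using independent sign vectors $\xi_1,\dots,\xi_N$. Put
$$
A_k=\operatorname{Cov}\nu_k,\qquad \bar A=\frac1N\sum_{k=0}^{N-1}A_k,\qquad S=\bar A+A_N .
$$
Then $\operatorname{Cov}\nu_N\preceq S$, and the Hessian of the potential of $\nu_N$ is at least
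$$
\frac tN\sum_{k=0}^{N-1}A_k^{-1}\ \succeq\ t\bar A^{-1}\ \succeq\ tS^{-1}.
$$
The first inequality here is the arithmetic–harmonic mean inequality. It follows by averaging $\langle A_k^{-1}x,x\rangle\ge2\langle x,y\rangle-\langle A_ky,y\rangle$ over $k$, with $y=\bar A^{-1}x$.

For each outcome of the signs, apply Lemma 1 to $\nu_N$ and the quadratic form centered at its mean. This gives
$$
v(\nu_N)\le4t^{-1/2}\operatorname{Tr}(MSMA_N). \tag{5}
$$

For $0\le k\le N$, the matrix $MA_kM$ is positive semidefinite and is determined by $\xi_1,\dots,\xi_k$. By Lemma 2, $\mathbb E[A_N\mid\xi_1,\dots,\xi_k]\preceq A_k$, and so
$$
\mathbb E\operatorname{Tr}(MA_kMA_N)\le\mathbb E\,a(\nu_k)\le(1+Kh)^k\le e^{Kt}=\sqrt e .
$$
Thus $\mathbb E\operatorname{Tr}(MSMA_N)\le2\sqrt e$. Combining (5) with the last inequality of Lemma 2,
$$
(1-5t)\,v(\nu_0)\le(1-5h)^Nv(\nu_0)\le\mathbb E\,v(\nu_N)\le8\sqrt{2eK}.
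$$
Taking the supremum over $\nu_0$ and $M$ gives $K-\frac52\le8\sqrt{2eK}$. Squaring, we obtain $K\le128e+5<353$. ∎

## 3. Proof of Theorem A

### 3.1 Normalization and a test polynomial

Translate so that $z_1+z_2=0$. Suppose that $\Delta<\infty$. Every admissible pair is then supported on $\operatorname{ran}\Sigma$, so we work in this subspace. Polynomials on it extend to the whole space by orthogonal projection. If the subspace is $\{0\}$, then $\Delta=0$ and the theorem is trivial.

After applying $\Sigma^{-1/2}$ and a rotation, we have
$$
z_1=\frac w2,\quad z_2=-\frac w2,\quad \Sigma_1=\frac{I+D}2,\quad\Sigma_2=\frac{I-D}2,\quad D=\operatorname{diag}(d_i). \tag{6}
$$
Let $M=D/|D|$, with $M=0$ if $D=0$, and define
$$f(x)=\langle Mx,x\rangle+\langle w,x\rangle .$$
For an admissible pair, $\mu_1(f)$ and $\mu_2(f)$ depend only on the prescribed moments, and
$$
\mu_1(f)-\mu_2(f)=\operatorname{Tr}(MD)+|w|^2=\Delta. \tag{7}
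$$

Let $\nu$ be any log-concave probability measure whose mean $m$ and covariance $A$ satisfy $|m|\le|w|$ and $A\preceq121\,I$. We claim that
$$
\|f-\nu(f)\|_{L^p(\nu)}\le C_0\big(p^2+p\sqrt\Delta\big)\qquad(p\ge1), \tag{8}
$$
with $C_0$ absolute. Indeed, up to an additive constant,
$$f(x)=\langle M(x-m),x-m\rangle+\langle2Mm+w,x-m\rangle .$$
By Theorem B on $\operatorname{ran}A$, the first term has variance at most $353\,|A^{1/2}MA^{1/2}|^2\le C$. The second has variance at most $121\,(3|w|)^2\le C\Delta$. Subtract the mean from each term and apply (F2), with $d=2$ and $d=1$ respectively. This proves (8).

### 3.2 Proof of (b)

Let $\nu=\alpha\mu_1+(1-\alpha)\mu_2$ and $\beta=\alpha(1-\alpha)$. Before normalizing, we show that
$$
\beta\,(z_1-z_2)(z_1-z_2)^T\preceq\operatorname{Cov}\nu\preceq121\,\Sigma. \tag{9}
$$
The left inequality follows from the law of total variance. For the right one, fix $\theta$ with $s^2=\operatorname{Var}_\nu\langle\theta,x\rangle>0$, and let $r>\langle\Sigma\theta,\theta\rangle^{1/2}$. By Chebyshev's inequality for each $\mu_j$, the variable $\langle\theta,x\rangle$ lies within $2r$ of $\langle\theta,z_1\rangle$ or of $\langle\theta,z_2\rangle$ with $\nu$-probability at least $3/4$. By (F1) and (F3), this probability is at most $8r/s$. Hence $s\le11r$, which proves (9).

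By (9), $z_1-z_2$ is orthogonal to $\ker\Sigma$, so $\Delta<\infty$. In the coordinates (6), $\nu$ has mean $(\alpha-\frac12)w$ and covariance at most $121\,I$, so (8) applies to it.

Take $p=\ln(1/\beta)>1$. Since $\mu_j\le\nu/\beta$ and $\beta^{-1/p}=e$,
$$
|\mu_j(f)-\nu(f)|\le\|f-\nu(f)\|_{L^p(\mu_j)}\le e\,\|f-\nu(f)\|_{L^p(\nu)} .
$$
Now (7) and (8) give $\Delta\le2eC_0(p^2+p\sqrt\Delta)$, and therefore $\Delta\le Cp^2$. ∎

### 3.3 Proof of (c)

If $\Delta=\infty$, choose $\theta\in\ker\Sigma$ with $\langle\theta,z_1-z_2\rangle>0$. The function $F(x)=\langle\theta,x-\frac{z_1+z_2}2\rangle$ is almost surely a positive constant under $\mu_1$ and a negative constant under $\mu_2$.

Otherwise use the coordinates (6), and take
$$F=f-\tfrac12\big(\mu_1(f)+\mu_2(f)\big).$$
By (7), $F$ has mean $\Delta/2$ under $\mu_1$ and $-\Delta/2$ under $\mu_2$. Put $p=\log_2(1/\delta)>1$. If the constant in the hypothesis is large enough, the right side of (8) is at most $\Delta/4$. Applying (8) to $\mu_j$ and using Markov's inequality,
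$$
\mu_j\big\{|F-\mu_j(F)|\ge\Delta/2\big\}\le2^{-p}=\delta\qquad(j=1,2).
$$
This proves (c). ∎

### 3.4 Proof of (a)

Use the coordinates (6) and assume $\Delta\le1$. Let $\rho$ be the standard Gaussian measure on $\mathbb R$ conditioned on $[-R,R]$, where the absolute constant $R$ is chosen so that $\rho$ has variance $1/2$. Put $\tau=\operatorname{Var}_\rho(s^2)>0$ and
$$
g_i^\pm(s)=\pm w_is+\Big(\frac{w_i^2}4\pm\frac{d_i}2\Big)\frac{s^2-1/2}\tau .
$$
On $[-R,R]$, the function $g_i^\pm$ and its first two derivatives are bounded in absolute value by $C(|w_i|+|d_i|)$. In particular $|g_i^\pm|\le1/2$ when $\Delta$ is small. Since $\rho$ is even, $(1+g_i^\pm)\rho$ is a probability measure with mean $\pm w_i/2$ and variance $(1\pm d_i)/2$. Hence
$$\mu_1=\bigotimes_i(1+g_i^+)\rho,\qquad\mu_2=\bigotimes_i(1+g_i^-)\rho$$
form an admissible pair, supported on the same cube.

Put $u_\pm(x)=\sum_i\ln(1+g_i^\pm(x_i))$. Since $\sum_i(|w_i|+|d_i|)^2\le2\Delta$, on this cube we have
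$$|\nabla u_\pm|\le C\sqrt\Delta,\qquad \nabla^2u_\pm\preceq C\sqrt\Delta\,I.$$
The mixture has density proportional to $e^{-|x|^2/2}\big(\alpha e^{u_+}+(1-\alpha)e^{u_-}\big)$ there. With $\lambda=\alpha e^{u_+}/(\alpha e^{u_+}+(1-\alpha)e^{u_-})\in[0,1]$, the Hessian of the logarithm of this density is
$$
-I+\lambda\nabla^2u_++(1-\lambda)\nabla^2u_-+\lambda(1-\lambda)(\nabla u_+-\nabla u_-)(\nabla u_+-\nabla u_-)^T .
$$
This is at most $(-1+C\sqrt\Delta+C^2\Delta)I$. For $\Delta\le c$ it is therefore negative definite, for every $\alpha\in[0,1]$. ∎

**Remark (sharpness).** The squared logarithms in (b) and (c) have the right order. Let $\nu$ be the standard exponential law and $\nu_s$ its translate by $s>0$.

For (b), write $\nu=e^{-s}\nu_s+(1-e^{-s})\,\nu(\,\cdot\mid[0,s])$. The component means differ by at least $s$, and the variances sum to at most $3$. So $\Delta\ge s^2/3$, with $\alpha=e^{-s}$.

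For (c), the pair $(\nu_s,\nu)$ has $\Delta=s^2/2$. Since $\nu\ge e^{-s}\nu_s$, no set separates this pair with error $\delta<e^{-s}/2$.
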